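# Radiative Electroweak Breaking at Any tan β

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radiative symmetry breaking in minimal supergravity is analyzed at one loop for arbitrary top, bottom and tau Yukawa couplings. It is proved that the squark soft masses-squared stay nonnegative for all couplings and scales if and only if $|A_0|\le\sqrt3\,m_0$, whatever the gaugino mass. Under the same condition the Higgs mass-squared is negative near the top quark fixed point, at any $\tan\beta$. With the hypercharge and lepton Yukawa couplings neglected, the exact no-tachyon region at each scale is found for arbitrary quark Yukawa matrices.

## 1. Introduction

A central success of supersymmetric unification is that a large top Yukawa coupling can break the electroweak symmetry radiatively [1]. Barger's survey [2] links this "Higgs miracle" to the infrared fixed point $m_t\simeq200\ {\rm GeV}\sin\beta$ [3] and illustrates it with a typical numerical evolution. The same loops that lower $m_{H_u}^2$ also lower the stop masses. The mechanism therefore works only if the Higgs becomes tachyonic and the squarks do not.

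When only the top coupling is kept, the question is answered by the closed solution of Ref. [4]. For general $\tan\beta$ there are iterative and approximate solutions [5,6], which do not exhibit the signs of the masses. There is also an exact solution for the homogeneous scalar mass equations, with the tau coupling and hypercharge differences neglected [7]. Tachyonic stops have been studied for non-universal masses and vanishing trilinear terms [8]. In general the stops are described as usually remaining positive [9], and recent work with large trilinear terms follows them numerically [10]. We know of no criterion proved for all $\tan\beta$.

Such a criterion is derived here for the minimal supergravity model (mSUGRA). The parameters $A_0$ and $M\equiv m_{1/2}$ may be complex, and all statements refer to the one-loop renormalization group equations (RGEs). Sections 5 and 6 treat the full top-bottom-tau system with all three gauge couplings. Section 7 treats flavor mixing.

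## 2. Gauge Coupling Evolution

Let $t=\ln(M_G^2/Q^2)$ and $x_i=g_i^2/16\pi^2$, with unified values at $t=0$. Then $\dot x_i=-b_ix_i^2$ with $b_i=(33/5,1,-3)$, and the gaugino masses are $M_i=Mx_i/x_i(0)$. In terms of

$$z_i=tx_i,\qquad s_i=2z_i-b_iz_i^2\ge0,$$

one has $\int_0^t x_iM_i=Mz_i$ and $\int_0^t2x_i|M_i|^2=|M|^2s_i$. We abbreviate $z=z_3$ and $s=s_3=2z+3z^2$. Then

$$\frac{\alpha_3(Q)}{\alpha_G}=1+3z,\qquad t\dot z=z(1+3z),\qquad 0\le z_1\le z_2=\frac{z}{1+4z}.\tag{1}$$

Throughout, the scale is restricted to $0\le z\le1$, that is, $\alpha_3\le4\alpha_G$. This range includes the weak scale, where $z\simeq0.6$.

For $k=t,b,\tau$ define $G_k=\sum_ic_{ki}z_i$ and $S_k=\sum_ic_{ki}s_i$, with

$$c_t=(\tfrac{13}{15},3,\tfrac{16}3),\qquad c_b=(\tfrac7{15},3,\tfrac{16}3),\qquad c_\tau=(\tfrac95,3,0).$$

The $G_k$ increase with $t$, and $G_\tau\le G_b\le G_t$. Put $u=4z_2$, so that $u=4z(1-u)\le4/5$. Equation (1) gives

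$$\begin{aligned}
\tfrac{16}3z\le G_t&\le\tfrac{16}3z+u, & \tfrac{16}3s\le S_t&\le\tfrac{16}3s+2u,\\
\tfrac{16}3z\le G_b&\le\tfrac{16}3z+\tfrac{13}{15}u, & \tfrac{16}3s\le S_b&\le\tfrac{16}3s+\tfrac{26}{15}u,\\
0\le G_\tau&\le\tfrac{24}5z, & 0\le S_\tau&\le\tfrac{48}5z .
\end{aligned}\tag{2}$$

Since $3-29z+76z^2>0$ for all $z$, the first line also implies

$$G_t<\tfrac15+\tfrac{33}5z.\tag{3}$$

## 3. Yukawa Coupling Evolution

The couplings $Y_k=\lambda_k^2/16\pi^2$ satisfy

$$\dot Y_k=Y_k\Big(G_k/t-n_kY_k-\sum_lp_{kl}n_lY_l\Big).\tag{4}$$

Here $n_k=(6,6,4)$, and the nonzero $p_{kl}$ are

$$p_{tb}=p_{bt}=\tfrac16,\qquad p_{b\tau}=\tfrac14,\qquad p_{\tau b}=\tfrac12 .$$

The row sums $P_k=\sum_lp_{kl}=(\frac16,\frac5{12},\frac12)$ are at most $\frac12$. This fact drives the argument below.

Let $V_k=\exp(n_k\int_0^tY_k)$ and $E_k=\exp\int_0^t(G_k/t')\,dt'$. Equation (4) takes the integrated form of Ref. [5],

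$$\dot V_k=n_kY_k(0)\,E_k\prod_lV_l^{-p_{kl}}.\tag{5}$$

We use the weighted average

$$\langle f\rangle_k=\frac1{V_k(t)}\int_0^tf\,dV_k,\qquad \pi_k\equiv\langle1\rangle_k=1-\frac1{V_k}<1.$$

The quantity $\pi_t$ measures proximity to the fixed point. With $F=\int_0^tE_t$, the usual fixed point value is $Y_t^{\rm FP}=E_t/6F$. By (5), $\dot V_t/E_t$ is nonincreasing, so

$$Y_t=\frac{\pi_t\dot V_t}{6(V_t-1)}\le\pi_tY_t^{\rm FP},\tag{6}$$

with equality when $Y_b=0$.

Bounds on the averages of $z$ and $z^2$ will be needed. For $Y_k(0)>0$ let $r_k=t\dot V_k/(V_k-1)=n_ktY_k/\pi_k$. Then $r_k(0^+)=1$ and

$$\frac{d\ln r_k}{d\ln t}=1+G_k-t\sum_lp_{kl}n_lY_l-r_k,\qquad \frac{d\ln(1+3z)}{d\ln t}=3z .$$

At $r_k=\frac65(1+3z)$ the first derivative is smaller than $3z$, by (3). Hence $r_k\le\frac65(1+3z)$ always, and in particular $tY_b\le\frac15(1+3z)$.

At $r_t=\frac12(1+3z)$ the first derivative is then at least $\frac3{10}+\frac{97}{30}z>3z$. Hence $r_t\ge\frac12(1+3z)$ always.

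Thus $d\ln(V_k-1)/d\ln z$ is at most $\frac65$, and for the top it is at least $\frac12$. Integration by parts gives

$$\langle z\rangle_k\le\tfrac6{11}\pi_kz,\qquad\langle z^2\rangle_k\le\tfrac38\pi_kz^2,\tag{7}$$

$$\langle z\rangle_t\ge\tfrac13\pi_tz,\qquad\langle z^2\rangle_t\ge\tfrac15\pi_tz^2.\tag{8}$$

## 4. Soft SUSY Breaking

Let $\Sigma_k$ be the sum of the three soft masses-squared at vertex $k$, and define

$$\eta_k=n_k\int_0^tY_kA_k,\qquad \xi_k=n_k\int_0^tY_k(\Sigma_k+|A_k|^2).$$

For universal boundary conditions the hypercharge trace term vanishes at all scales. The standard RGEs [6,11] then integrate to the masses in Table 1.

**Table 1.** Each third-family or Higgs mass-squared equals $m_0^2$ plus the two entries in its row.

| Field | Gauge term, in units of $\lvert M\rvert^2$ | Yukawa term |
|---|---|---|
| $Q$ | $\frac83s+\frac32s_2+\frac1{30}s_1$ | $-\frac16(\xi_t+\xi_b)$ |
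| $U$ | $\frac83s+\frac8{15}s_1$ | $-\frac13\xi_t$ |
| $D$ | $\frac83s+\frac2{15}s_1$ | $-\frac13\xi_b$ |
| $H_u$ | $\frac32s_2+\frac3{10}s_1$ | $-\frac12\xi_t$ |
| $H_d$ | $\frac32s_2+\frac3{10}s_1$ | $-\frac12\xi_b-\frac14\xi_\tau$ |
| $L$ | $\frac32s_2+\frac3{10}s_1$ | $-\frac14\xi_\tau$ |
| $E$ | $\frac65s_1$ | $-\frac12\xi_\tau$ |

Consequently $A_k=a_k-\eta_k$ and $\Sigma_k=\sigma_k-\xi_k$, where

$$a_k=A_0+MG_k-\sum_lp_{kl}\eta_l,\qquad \sigma_k=3m_0^2+|M|^2S_k-\sum_lp_{kl}\xi_l.\tag{9}$$

The opposite sign convention for $A_k$ is obtained by $M\to-M$.

The evolution equations are

$$\dot\eta_k=n_kY_k(a_k-\eta_k),\qquad \dot\xi_k=n_kY_k\left(\sigma_k-\xi_k+|a_k-\eta_k|^2\right).$$

For any complex constant $c$ they imply

$$\frac{d}{dt}\Big[V_k\big(\xi_k+|\eta_k-c|^2\big)\Big]=\dot V_k\big(\sigma_k+|a_k-c|^2\big).$$

Therefore

$$\eta_k=\langle a_k\rangle_k,\qquad \xi_k+|\eta_k-c|^2=\frac{|c|^2}{V_k}+\big\langle\sigma_k+|a_k-c|^2\big\rangle_k.\tag{10}$$

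This is a rearrangement of the integral equations of Ref. [6]. Its advantage is that $c$ is free. The choice $c=\eta_k(t)$ gives the lower bound

$$\xi_k\ge\langle\sigma_k\rangle_k,\tag{11}$$

while $c=A_0$ will give an upper bound.

The dependence on $m_0$ is simple. The $\eta_k$ do not involve $m_0$, and $\partial\xi_k/\partial(3m_0^2)=\rho_k$, where

$$\rho_k=\Big\langle1-\sum_lp_{kl}\rho_l\Big\rangle_k .$$

If $d$ is the largest distance of any $\rho_l$ from the interval $[0,1]$ up to time $t$, this equation gives $d\le d/2$. Hence $0\le\rho_k\le1$.

## 5. Squark Sector

**Result 1.** *For all values of the three Yukawa couplings and all $m_0$, $A_0$, $M$,*

$$\begin{aligned}
3m_U^2&\ge\Delta_t+\tfrac85s|M|^2,\\
3m_D^2&\ge\Delta_b,\\
3m_Q^2&\ge\tfrac12(\Delta_t+\Delta_b)+\tfrac45s|M|^2,
\end{aligned}\tag{12}$$

*where*

$$\Delta_k=(1-\rho_k)(3m_0^2-|A_0|^2)+|A_0-\eta_k|^2 .$$

*The squark soft masses-squared are nonnegative for all Yukawa couplings and all scales if and only if*

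$$|A_0|^2\le3m_0^2.\tag{13}$$

The proof begins on the boundary $3m_0^2=|A_0|^2$. There we claim that

$$\Phi_k\equiv\xi_k+|\eta_k-A_0|^2-|A_0|^2\le K_k|M|^2,\qquad K_t=\tfrac{32}5s,\quad K_b=K_\tau=8s.\tag{14}$$

Let $e\ge0$ be the largest excess of $\Phi_k$ over $K_k|M|^2$, taken over all $k$ and all $z\le1$. We show that $e\le e/4$.

*Lower bound on $\xi_k$.* Put

$$w_k=a_k-MG_k=(1-P_k)A_0+\sum_lp_{kl}(A_0-\eta_l).$$

This is a convex combination, so $|w_k|^2\le|A_0|^2+\sum_lp_{kl}(\Phi_l-\xi_l)$. From (9),

$$\sigma_k\ge|w_k|^2+|M|^2\Big(S_k-\sum_lp_{kl}K_l\Big)-\frac e2 .$$

By (2), the bracket is at least $4s$, $\frac{34}{15}s$ and $-4s$ for $k=t,b,\tau$ respectively.

Let $v_k=\langle w_k\rangle_k$ and $\nu_k=\langle G_k\rangle_k$, so that $\eta_k=v_k+M\nu_k$ and $0\le\nu_k\le G_k$. Equation (11), the Cauchy–Schwarz inequality and (7) give

$$\xi_k\ge|v_k|^2-\epsilon_k|M|^2-\frac e2,\qquad \epsilon_t=\epsilon_b=0,\quad\epsilon_\tau=\tfrac{48}{11}z+\tfrac92z^2.\tag{15}$$

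*Upper bound on $\Phi_k$.* With $c=A_0$, Eq. (10) reads

$$\Phi_k=\Big\langle|M|^2S_k-\sum_lp_{kl}\xi_l+\Big|MG_k'-\sum_lp_{kl}v_l\Big|^2\Big\rangle_k,\qquad G_k'=G_k-\sum_lp_{kl}\nu_l .$$

Convexity again gives

$$\Big|MG_k'-\sum_lp_{kl}v_l\Big|^2\le\frac{|M|^2G_k'^2}{1-P_k}+\sum_lp_{kl}|v_l|^2 .$$

The unknown $|v_l|^2$ now cancel against those in (15), leaving

$$\Phi_k\le|M|^2\langle f_k\rangle_k+\frac e4,\qquad f_k=S_k+\sum_lp_{kl}\epsilon_l+\frac{G_k'^2}{1-P_k}.\tag{16}$$

*Gauge factors.* By (2), all $\nu_l\le G_t\le\frac{28}3z$. It follows that $0\le G_t'\le G_t$, $0\le G_b'\le G_b$ and $|G_\tau'|\le\frac{24}5z$.

Now insert (2) into (16), using $u=4z(1-u)$ to extract a factor $z$ from the terms $u$ and $u^2$:

$$\begin{aligned}
f_t&\le\big[\tfrac{56}3+\tfrac{24}5u(2-u)\big]z+\tfrac{752}{15}z^2\le\tfrac{352}{15}z+\tfrac{752}{15}z^2,\\
f_b&\le\big[18.70+8.92\,u+5.16\,u(1-u)\big]z+65.9\,z^2\le28.6\,z+64\,z^2,\\
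f_\tau&\le9.6\,z+46.1\,z^2 .
\end{aligned}$$

Decimal coefficients are rounded upward. In the second line the bracket is below $26.7$ for $u\le4/5$, and $z^2\le z$ was used. Averaging with (7) gives

$$\begin{aligned}
\langle f_t\rangle_t&\le12.8\,z+18.8\,z^2\le K_t,\\
\langle f_b\rangle_b&\le15.6\,z+24\,z^2\le K_b,\\
\langle f_\tau\rangle_\tau&\le5.3\,z+17.3\,z^2\le K_\tau .
\end{aligned}\tag{17}$$

Thus $e\le e/4$, so $e=0$ and (14) holds.

*General $m_0$.* Moving off the boundary adds $(3m_0^2-|A_0|^2)\rho_k$ to $\xi_k$. Hence

$$3m_0^2-\xi_k\ge\Delta_k-K_k|M|^2.\tag{18}$$

Substitution in Table 1 gives (12). Under (13) every $\Delta_k$ is nonnegative, which proves sufficiency. The first two families receive only the positive gauge terms.

*Necessity.* Take $Y_b=Y_\tau=0$. Since $G_t$ and $S_t$ are $O(z)$, Eq. (10) gives

$$3m_U^2=(1-\pi_t)(3m_0^2-\pi_t|A_0|^2)+O(z),\tag{19}$$

uniformly in $Y_t(0)$, and the remainder vanishes for $M=0$. At any $t>0$, $\pi_t$ takes every value in $[0,1)$ as $Y_t(0)$ varies. If (13) fails, choose $3m_0^2/|A_0|^2<\pi_t<1$ and $z$ small. Then $m_U^2<0$, which completes the proof.

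For $M=0$ the bound is optimal at every scale, even when (13) fails. In that case $\eta_k=\rho_kA_0$, so $\Delta_k=(1-\rho_k)(3m_0^2-\rho_k|A_0|^2)$. Minimizing over $\rho_k$ gives

$$m_Q^2,\ m_U^2,\ m_D^2\ \ge\ -\frac{(|A_0|^2-3m_0^2)^2}{12|A_0|^2}\qquad(|A_0|^2>3m_0^2),\tag{20}$$

and (19) shows that $m_U^2$ attains this value.

For large $|M|$, the tachyon in the necessity argument occurs only near $M_G$ and at a very large top coupling. The corresponding condition at a fixed scale is taken up in Section 7.

## 6. Higgs Sector

**Result 2.** *If $|A_0|^2\le3m_0^2$, then for all Yukawa couplings*

$$m_{H_u}^2\le\Big(1-\frac54\pi_t\Big)m_0^2+\Big[\frac{18z}{5(1+4z)}-\pi_t\Big(\frac43z+\frac65z^2\Big)\Big]|M|^2.\tag{21}$$

*In particular, $m_{H_u}^2<0$ whenever $\pi_t>4/5$ and $z\ge2/5$, unless all soft terms vanish.*

To prove this, note that (18) gives $\xi_b\le3m_0^2+8s|M|^2$. By (9) and (2), $\sigma_t\ge\frac52m_0^2+4s|M|^2$. Equations (11) and (8) then yield

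$$\xi_t\ge\pi_t\Big[\tfrac52m_0^2+\big(\tfrac83z+\tfrac{12}5z^2\big)|M|^2\Big].$$

The gauge term of $H_u$ in Table 1 is at most $\frac{18}5z_2$, and (21) follows. For $z\ge2/5$ one has $\frac45(\frac43+\frac65z)(1+4z)>\frac{18}5$. Both coefficients in (21) are therefore negative when $\pi_t>4/5$.

By (6), the condition on $\pi_t$ holds whenever $Y_t>\frac45Y_t^{\rm FP}$. In the normalization of Ref. [2] this means $m_t\gtrsim179\ {\rm GeV}\sin\beta$.

The condition can also be read off at the unification scale. Equation (5) gives

$$V_t-1\ge\frac{6Y_t(0)F}{\left[1+6Y_b(0)F\right]^{1/6}} .$$

Thus $Y_t(0)\ge Y_b(0)$ and $Y_t(0)F\ge1$ imply $V_t>5$, that is, $\pi_t>4/5$. This covers both the low and the large $\tan\beta$ fixed points of Ref. [2], for any tau coupling.

Some threshold is unavoidable. For $Y_b=A_0=M=0$ one has $m_{H_u}^2=(1-\frac32\pi_t)m_0^2$, so $4/5$ cannot be replaced by any number below $2/3$.

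## 7. Flavor Mixing

We now allow arbitrary complex quark Yukawa matrices. The hypercharge coupling is dropped, as in the Yukawa RGEs of Ref. [2], and the lepton Yukawa couplings are set to zero. Up and down couplings then share the functions $G$, $S$, $E$ and $F$. Put $r=tE/F$.

**Result 3.** *In this approximation, the squark soft mass matrices at a given scale are positive semidefinite for all quark Yukawa matrices if and only if*

$$\big|A_0+(r-1)M\big|\le\sqrt{3m_0^2+8s|M|^2}+|M|\sqrt{8s-rG+(r-1)^2}.\tag{22}$$

The soft terms can first be written in closed form. Let $y^{ijk}$ and $h^{ijk}$ be the symmetric Yukawa and trilinear tensors, divided by $4\pi$. For a matrix $X$, let $X\cdot\phi$ be the sum of its actions on the three indices of a tensor $\phi$. Define

$$\{\phi,\psi\}^i{}_j=\tfrac12\phi^{ikl}(\psi^{jkl})^*,\qquad\gamma=\{y,y\},\qquad q=\gamma\cdot y,\qquad\Lambda=\{q,y\}.$$

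Both $\gamma$ and $\Lambda$ are Hermitian. Let $g=G/t$ and $\bar A=A_0+MG$. Let $\bar m^2$ be the scalar mass matrix without Yukawa terms, so that $\bar m^2\cdot y=\bar\Sigma y$ with $\bar\Sigma=3m_0^2+|M|^2S$. The general RGEs [11] are

$$\begin{aligned}
\dot y&=\tfrac12(gy-q),\\
\dot h&=\tfrac12(gh-\gamma\cdot h)-\{h,y\}\cdot y+\dot{\bar A}\,y,\\
\frac{d}{dt}(m^2-\bar m^2)&=-{\rm Herm}\{m^2\cdot y,y\}-\{h,h\},
\end{aligned}$$

where Herm denotes the Hermitian part. Define

$$\theta=\frac FE,\qquad B=\frac1F\int_0^tE\bar A,\qquad C=\frac1F\int_0^tE\,(\bar\Sigma+|\bar A|^2).$$

The solution with universal boundary conditions is

$$h=\bar Ay-\theta Bq,\qquad m^2=\bar m^2-\theta C\gamma+\theta^2|B|^2\Lambda.\tag{23}$$

This is verified by substitution, using

$$\begin{aligned}
\tfrac{d}{dt}(\theta B)&=\bar A-g\theta B, & \tfrac{d}{dt}(\theta C)&=\bar\Sigma+|\bar A|^2-g\theta C,\\
\dot\gamma&=g\gamma-\Lambda, & \dot q&=\tfrac32gq-\Lambda\cdot y-\tfrac12\gamma\cdot q,
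\end{aligned}$$

$$\dot\Lambda=2g\Lambda-{\rm Herm}\{\Lambda\cdot y,y\}-\{q,q\}.$$

The last identity follows from $\{\gamma\cdot q,y\}=\{q,q\}+[\gamma,\Lambda]$.

Equation (23) extends the solutions of Refs. [4,7]. The idea of expressing soft terms through anomalous dimensions and their derivatives is familiar from mirage mediation [12].

Write $\mathsf U=y_u^\dagger y_u$ and $\mathsf D=y_d^\dagger y_d$. Then $\gamma_U=2y_uy_u^\dagger$ and $\gamma_Q=\mathsf U+\mathsf D$. We use the matrix inequalities ${\rm tr}\,\mathsf U\ge\mathsf U$, ${\rm tr}\,\mathsf D\ge\mathsf D$ and $(\mathsf U+\mathsf D)^2\le2(\mathsf U^2+\mathsf D^2)$ to obtain

$$\Lambda_U=2y_u(3\mathsf U+\mathsf D+3\,{\rm tr}\,\mathsf U)y_u^\dagger\ge3\gamma_U^2,$$

$$\Lambda_Q=\gamma_Q^2+2\mathsf U^2+3\mathsf U\,{\rm tr}\,\mathsf U+2\mathsf D^2+3\mathsf D\,{\rm tr}\,\mathsf D\ge\tfrac72\gamma_Q^2 .$$

Likewise $\Lambda_D\ge3\gamma_D^2$. In each squark block, therefore, $\Lambda\ge\kappa\gamma^2$, with $\kappa=3$ for $U,D$ and $\kappa=7/2$ for $Q$.

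The largest eigenvalue of the block obeys $\dot\gamma_{\max}\le g\gamma_{\max}-\kappa\gamma_{\max}^2$ almost everywhere. Integration gives $E/\gamma_{\max}\ge\kappa F$, so the spectrum of $\kappa\theta\gamma$ lies in $[0,1]$. Equation (23) now implies

$$m^2\ge\bar m^2-\frac\Xi\kappa,\qquad\Xi=\max_{0\le\rho\le1}\big(C\rho-|B|^2\rho^2\big).\tag{24}$$

For $U$ this bound is optimal. When only the top coupling is present, $\Lambda_U=3\gamma_U^2$ and the nonzero eigenvalue of $3\theta\gamma_U$ sweeps out $(0,1)$.

Since $\bar m_Q^2\ge\bar m_U^2=\bar m_D^2$, all squark matrices are positive semidefinite for all couplings exactly when

$$\Xi\le R^2\equiv3m_0^2+8s|M|^2.$$

It remains to evaluate $\Xi$. The identities $\frac{d}{dt}(tE)=E(1+G)$ and $\frac{d}{dt}(tEG)=E(S+G^2)$ give

$$B=A_0+(r-1)M,\qquad N\equiv C-|B|^2=3m_0^2+\big[rG-(r-1)^2\big]|M|^2 .$$

The estimates leading to (17) remain valid for $x_1=0$. In the limit $\pi_t\to1$ with $Y_b=0$, they give $rG=\langle S+G^2\rangle_t\le K_t$. Hence $N\le R^2$.

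If $|B|^2\le N$, then $\Xi=N\le R^2$ and (22) holds. Otherwise $\Xi=(N+|B|^2)^2/4|B|^2$, and $\Xi\le R^2$ is equivalent to $|B|\le R+\sqrt{R^2-N}$. This is (22), and the proof is complete.

The extremal case is the single top coupling, which is covered by Result 1. Condition (13) therefore also suffices for arbitrary flavor mixing in this approximation.

## 8. Conclusion

The radiative selection of the Higgs field holds at every $\tan\beta$. For $|A_0|\le\sqrt3\,m_0$, no choice of top, bottom and tau couplings or gaugino mass makes a squark soft mass-squared negative, while $m_{H_u}^2$ is negative near the top fixed point. The constant $\sqrt3$ is optimal. It reflects the division of the top loop among $H_u$, $U$ and $Q$ in the fractions $\frac12,\frac13,\frac16$, which leaves the right-handed stop exactly marginal.

These are one-loop statements about soft masses. They do not address higher-order corrections, left-right mixing or distant color-breaking minima [13], and the remaining Higgs minimization conditions must still be imposed. The right-handed stau is not protected, since it receives half of the tau loop. The extension of the exact region (22) to nonzero hypercharge and lepton couplings remains open.
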